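\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf A residue proof for the integral solutions of the non-stationary elliptic Calogero-Sutherland equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Atai and Langmann that certain integrals of theta functions solve the non-stationary elliptic Calogero-Sutherland equation and deform the Jack polynomials. The equation and its eigenvalue are obtained by integrating the cube of a function of one variable around an annulus. The proof works for all complex couplings $g$ with $\Re(g)>0$, which confirms a conjecture of these authors.
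\medskip

\noindent MSC class: 33E30, 33E05, 81Q05
\end{abstract}

\section{Introduction}
\label{sec:Intro}
The subject of this paper is the {\em non-stationary elliptic Calogero-Sutherland (eCS) equation}
\begin{equation}
\label{eCS}
\Bigl(\kappa\frac{\ii}{\pi}\frac{\partial}{\partial\tau}+H\Bigr)\psi=E\psi,\qquad
H\equiv-\sum_{j=1}^n\frac{\partial^2}{\partial x_j^2}+2g(g-1)\sum_{j<l}^nV(x_j-x_l).
\end{equation}
Here $V$ is, up to an additive constant, the Weierstrass function with periods $(2\pi,2\pi\tau)$; see \eqref{V}. For $g>1/2$ and $\kappa=kg$ with $k\in\Z_{\geq1}$, Atai \& Langmann \cite[Theorem~3.1]{AL} found solutions
\begin{equation}
\label{psi}
\psi(x;\tau)=\Bigl(\prod_{j\neq l}^n\theta(z_j/z_l)^{g/2}\Bigr)\cP(z;p)\qquad(z_j=\ee^{\ii x_j},\ p=\ee^{2\pi\ii\tau}),
\end{equation}
where
\begin{equation}
\label{theta}
\theta(u)=\theta(u;p)\equiv(1-u)\prod_{m=1}^\infty(1-p^mu)(1-p^m/u)
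\end{equation}
and $\cP$ is an integral, over concentric circles, of a product of powers of $\theta$. At $p=0$ these integrals become the representations of the Jack polynomials due to Mimachi \& Yamada \cite{MY95} and Awata, Matsuo, Odake \& Shiraishi \cite{AMOS95}. We give a simpler proof of this theorem.

The proof in \cite{AL} starts from Langmann's generalized kernel function identity \cite{Lan06}. That identity is derived either from a quantum field theory of anyons, or from a three-term addition formula together with the heat equation for $\vartheta_1$ \cite{Lan06,Lan10}. In \cite{AL} it is turned into an integral transform with two auxiliary momenta, the transform is shown to preserve solutions, and an induction with a recursion for the eigenvalues completes the argument. Second derivatives of the singular weight occur on the way, and they account for the condition $g>1/2$. The same method is presented in the survey \cite{HL24}, and Koroteev \cite{K26} uses the kernel identity for a related family of interlacing integrals. We know of no other proof of the theorem.

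Our proof of \eqref{eCS} uses the product \eqref{theta}, one residue computation, and the fact that the derivative of a periodic function has mean zero. It needs no addition formula, heat equation, integral transform or induction, and the eigenvalue comes out in closed form. The weight is differentiated only once, so the proof is valid for $\Re(g)>0$. This extension was conjectured in \cite[Section~5, Remark~6]{AL}.

Several ingredients have precedents. The outcome of the residue computation, Lemma~\ref{lem:res}, is a form of Langmann's identity (see Section~\ref{sec:Remarks}); our contribution is its proof and the way it is applied to the whole integrand at once. Integrals of the cube and the square of an operator-valued current are central in the field theory derivation in \cite{Lan06}, and our computation can be seen as a commutative counterpart of that derivation. The contour argument follows the classical proof of Legendre's relation \cite[Chapter~XX]{WW}, and an auxiliary function of one variable is also used to derive kernel identities for difference operators \cite{KNS09}. Verifying an integral solution by exhibiting a total derivative is a standard method for equations of Knizhnik-Zamolodchikov type; for the elliptic case with integer $g$ see \cite{EK94,FV95}. For the limit $p\to0$ we claim nothing new: we include the short argument of \cite{AMOS95}, with the circular contours of \cite{AL}.

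\medskip
\noindent{\bf Plan:} Section~\ref{sec:Jack} recalls the facts on Jack polynomials needed at $p=0$. The theorem is stated in Section~\ref{sec:Result} and proved in Section~\ref{sec:Proof}, and Section~\ref{sec:Remarks} has comments on the proof. Two short appendices verify the elementary formulas for $\theta$ and the integral formula for Jack polynomials.

\medskip
\noindent{\bf Notation:} We assume $\Im(\tau)>0$. The symbol $r^m$ inside a vector stands for $m$ entries equal to $r$, and $|\lambda|\equiv\sum_j\lambda_j$. An integer vector is {\em ordered} if its entries are weakly decreasing. Circles are oriented counterclockwise. Powers of $\theta$ are defined by taking for $\log\theta(u)$ the sum of the principal logarithms of the factors in \eqref{theta}. This sum is analytic for $|p|<|u|<1/|p|$, $u\notin[1,\infty)$, and we set $\theta(1)^g=0$. Note that $(1-u)^g(1-1/u)^g=|1-u|^{2g}$ for $|u|=1$.

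\section{Jack polynomials (review)}
\label{sec:Jack}
This section is used only for Part~(c) of Theorem~\ref{thm}.

\subsection{Definition and properties}
Let $g>0$. For a partition $\mu=(\mu_1,\ldots,\mu_m)$, with zero parts allowed, $P_\mu$ denotes the monic Jack polynomial in $m$ variables with parameter $1/g$. It is homogeneous of degree $|\mu|$, and its coefficients are rational functions of $g$ without poles in $\Re(g)>0$. We need three further textbook facts \cite[Chapter~VI, \S10]{Mac95}. The first is
\begin{equation}
\label{shift}
(\xi_1\cdots\xi_m)^rP_\mu(\xi)=P_{\mu+(r^m)}(\xi),
\end{equation}
which also serves to define $P_\mu$ for all ordered $\mu\in\Z^m$. The second is the orthogonality relation
\begin{equation}
\label{orth}
\frac1{m!}\Bigl(\prod_{l=1}^m\oint_{|\xi_l|=1}\frac{d\xi_l}{2\pi\ii\xi_l}\Bigr)\prod_{j\neq l}^m(1-\xi_j/\xi_l)^g\,P_\mu(\xi)P_\nu(1/\xi)=\delta_{\mu\nu}\cN_\mu,
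\end{equation}
where
\begin{equation}
\label{norm}
\cN_\mu=\prod_{j<l}^m\frac{\Gamma(\mu_j-\mu_l+g(l-j+1))\,\Gamma(\mu_j-\mu_l+g(l-j-1)+1)}{\Gamma(\mu_j-\mu_l+g(l-j))\,\Gamma(\mu_j-\mu_l+g(l-j)+1)}.
\end{equation}
The third is Stanley's Cauchy identity \cite{Sta89}: for $N\geq m$,
\begin{equation}
\label{Cauchy}
\prod_{j=1}^N\prod_{l=1}^m(1-z_j/\xi_l)^{-g}=\sum_{\nu_1\geq\cdots\geq\nu_m\geq0}b_\nu\,P_{(\nu,0^{N-m})}(z)P_\nu(1/\xi),
\end{equation}
where, with $\nu'$ the conjugate partition,
\begin{equation*}
b_\nu=\prod_{j=1}^m\prod_{l=1}^{\nu_j}\frac{\nu_j-l+g(\nu'_l-j+1)}{\nu_j-l+1+g(\nu'_l-j)}.
\end{equation*}

\subsection{Integral representations}
\begin{proposition}[Awata et al.\ \cite{AMOS95}]
\label{prop:Jack}
Let $g>0$, $N>m\geq1$, $r\in\Z$ and $0<|z_j|<\rho$, and let $\mu\in\Z^m$ be ordered. Then
\begin{equation*}
(z_1\cdots z_N)^r\Bigl(\prod_{l=1}^m\oint_{|\xi_l|=\rho}\frac{d\xi_l}{2\pi\ii\xi_l}\,\xi_l^{-r}\Bigr)
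\frac{\prod_{j\neq l}^m(1-\xi_j/\xi_l)^g}{\prod_{j=1}^N\prod_{l=1}^m(1-z_j/\xi_l)^g}\,P_\mu(\xi)
\end{equation*}
equals $m!\,\cN_\mu\,b_{\mu-(r^m)}P_{(\mu,r^{N-m})}(z)$ if $\mu_m\geq r$, and it is zero if $\mu_m<r$.
\end{proposition}

The proof is recalled in Appendix~\ref{app:Jack}.

\section{Result}
\label{sec:Result}
We normalize the potential as in \cite{AL}:
\begin{equation}
\label{V}
V(x)\equiv\sum_{m\in\Z}\frac1{4\sin^2(\frac12x+\pi m\tau)},\qquad
\eta\equiv\frac1{12}+\sum_{m=1}^\infty\frac1{2\sin^2(\pi m\tau)}.
\end{equation}
In the notation of \cite{AL,WW}, $\eta=\eta_1/\pi$ and $V(x)=\wp(x|\pi,\pi\tau)+\eta$.

Fix integers $k,L\geq1$, a vector $r\in\Z^L$, and $s=(s_1,\ldots,s_L)=(s_1,k^{L-1})$ with $s_1\in\{1,k\}$. Put $N_0\equiv0$ and
\begin{equation*}
N_a\equiv s_1+\cdots+s_a,\qquad \lambda^{(a)}\equiv(r_1^{s_1},\ldots,r_a^{s_a}),\qquad n\equiv N_L,\qquad\lambda\equiv\lambda^{(L)}.
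\end{equation*}
With the convention $\xi_{Lj}\equiv z_j$, the integrals of Atai and Langmann are
\begin{multline}
\label{P}
\cP(z;p)\equiv(z_1\cdots z_n)^{r_L}\Bigl(\prod_{a=1}^{L-1}\prod_{j=1}^{N_a}\oint_{|\xi_{aj}|=\rho_a}\frac{d\xi_{aj}}{2\pi\ii\xi_{aj}}\,\xi_{aj}^{r_a-r_{a+1}}\Bigr)\\
\times\prod_{a=1}^{L-1}\frac{\prod_{j\neq l}^{N_a}\theta(\xi_{aj}/\xi_{al})^g}{\prod_{j=1}^{N_{a+1}}\prod_{l=1}^{N_a}\theta(\xi_{a+1,j}/\xi_{al})^g},
\end{multline}
where the radii obey
\begin{equation}
\label{radii}
|p|\rho_a<\rho_{a+1}<\rho_a\quad(1\leq a\leq L-2),\qquad|p|\rho_{L-1}<|z_j|<\rho_{L-1}\quad(1\leq j\leq n).
\end{equation}
For $L=1$ there is no integration, and $\cP=(z_1\cdots z_n)^{r_1}$.

\begin{theorem}[\cite{AL} for $g>1/2$]
\label{thm}
Let $g\in\C$ with $\Re(g)>0$, and let $k,L,r,s$ be as above.

\noindent(a) The integral \eqref{P} has the same value for all radii obeying \eqref{radii}. For each $\rho_{L-1}>0$ it is an analytic function of $(z,p)$ in the region $|p|\rho_{L-1}<|z_j|<\rho_{L-1}$ $(1\leq j\leq n)$, $|p|<1$.

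\noindent(b) Take $1<\rho_{L-1}<1/|p|$. For real $x_1,\ldots,x_n$ that are distinct modulo $2\pi$, the function $\psi$ in \eqref{psi} solves \eqref{eCS} with $\kappa=kg$ and
\begin{equation}
\label{E}
E=\sum_{j=1}^n\Bigl(\lambda_j+\frac g2(n+1-2j)\Bigr)^2+g^2n(n-1)\Bigl(\eta-\frac1{12}\Bigr).
\end{equation}
It also satisfies $-\ii\sum_j\partial\psi/\partial x_j=|\lambda|\psi$.

\noindent(c) If $r$ is ordered, then $\lim_{p\to0}\cP(z;p)=C\,P_\lambda(z)$ with the non-zero constant
\begin{equation}
\label{C}
C=\prod_{a=1}^{L-1}N_a!\,\cN_{\lambda^{(a)}}\,b_{\lambda^{(a)}-(r_{a+1}^{N_a})}.
\end{equation}
For all other $r$ the limit is zero.
\end{theorem}

\begin{remark}
The constant \eqref{C} is $C_L(r;s)$ of \cite{AL} with two misprints in the arXiv version corrected. There, $b_\nu$ stands in the denominator in \eqref{Cauchy} and \eqref{C}, and the second gamma function in \eqref{norm} has $l-j+1$ in place of $l-j-1$. Both corrections are needed: for $s=(1,1)$ and $r=(1,0)$ one finds $\cP(z;0)=g(z_1+z_2)$, while $b_{(1)}=g$; and for $g=1$ the $P_\mu$ are Schur polynomials, so that $\cN_\mu=1$.
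\end{remark}

Part~(c) follows quickly from Part~(a), which shows that the limit is the value of \eqref{P} at $p=0$, where $\theta(u)=1-u$. Let $g>0$. Start from $\prod_j\xi_{1j}^{r_1}=P_{\lambda^{(1)}}(\xi_{11},\ldots,\xi_{1N_1})$ and integrate over the $\xi_{aj}$ for $a=1,\ldots,L-1$ in turn. By Proposition~\ref{prop:Jack}, step $a$ gives zero if $r_a<r_{a+1}$, and otherwise it turns $P_{\lambda^{(a)}}$ into $P_{\lambda^{(a+1)}}$ times the $a$-th factor in \eqref{C}. This proves (c) for $g>0$. In the half-plane $\Re(g)>0$, the explicit formulas show that $C$ is analytic and non-zero, and $P_\lambda$ and $\cP(z;0)$ are analytic in $g$ as well (for the latter see Section~\ref{sec:analytic}). Thus (c) extends by the identity theorem.

\section{Proof}
\label{sec:Proof}
It remains to establish Parts~(a) and~(b).

\subsection{Definitions and preliminary remarks}
For any variable $w$ we write $D_w\equiv w\,\partial/\partial w$. Then $-\partial^2/\partial x_j^2=D_{z_j}^2$ and $\frac{\ii}{\pi}\partial/\partial\tau=-2D_p$. For $0<|p|<1$ we introduce the two logarithmic derivatives
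\begin{equation*}
\phi(u)\equiv D_u\log\theta(u)-\tfrac12,\qquad h(u)\equiv D_p\log\theta(u).
\end{equation*}
The function $\phi$ is meromorphic for $u\neq0$, with poles at the integer powers of $p$. The following formulas are read off from the product \eqref{theta} in Appendix~\ref{app:theta}:
\begin{gather}
\phi(1/u)=-\phi(u),\qquad\phi(pu)=\phi(u)-1,\label{f1}\\
D_u\phi(u)=V(x)\quad(u=\ee^{\ii x}),\qquad\phi(\ee^t)=t^{-1}+\eta t+O(t^3),\label{f2}\\
\phi(u)=-\frac12-\sum_{m\neq0}\frac{u^m}{1-p^m}\quad(|p|<|u|<1),\label{f3}\\
h(u)=\sum_{m\neq0}\frac{u^m}{(1-p^m)(1-p^{-m})}\quad(|p|<|u|<1/|p|),\qquad h(1)=\eta-\frac1{12}.\label{f4}
\end{gather}
In particular, $h(1/u)=h(u)$.

\subsection{Outline of proof of Theorem~\ref{thm}}
We call $X_a\equiv\{\xi_{a1},\ldots,\xi_{aN_a}\}$ the $a$-th {\em level}, so that $X_0=\emptyset$ and $X_L=\{z_1,\ldots,z_n\}$. To each pair of adjacent levels we attach a function $J(u)$ with simple poles at their points, and we integrate $J^3$ around an annulus. The residues produce the operator $H$ and total derivatives in the integration variables. The boundary produces the $\tau$-derivative and $E$. Adding the $L$ identities and integrating gives \eqref{eCS}.

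\subsection{Proof of Theorem~\ref{thm}}

\subsubsection{Analyticity}
\label{sec:analytic}
Substitute $\xi_{aj}=\rho_a\ee^{\ii y_{aj}}$ in \eqref{P}, and allow complex $\rho_a$ whose moduli obey \eqref{radii}. Ratios within one level $a<L$ have modulus one and involve neither $\rho$ nor $z$. Ratios in the denominator lie in $|p|<|u|<1$, where $\log\theta$ is analytic. Since $\Re(g)>0$, the integrand is therefore jointly continuous, and for each $y$ in the compact torus it is analytic in $(z,p,\rho,g)$. Hence the integral is analytic in these parameters and may be differentiated in them under the integral sign.

A change of the phase of $\rho_a$ is undone by a shift of the $y_{aj}$, so $\partial\cP/\partial\rho_a=0$. The conditions \eqref{radii} define a convex set of vectors $(\log\rho_a)_a$, so $\cP$ is independent of the radii. Every point of the region in (a) admits radii obeying \eqref{radii}, and they serve for all nearby points. This proves~(a).

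Multiplying all $z_j$ and $\xi_{aj}$ by $\ee^{\ii\alpha}$, with $\alpha$ real, shows that $\cP(\ee^{\ii\alpha}z;p)=\ee^{\ii\alpha|\lambda|}\cP(z;p)$. This gives the last claim in~(b).

\subsubsection{Residue identity}
\begin{lemma}
\label{lem:res}
Let $X$ be a finite set of points in an annulus $|p|R<|u|<R$, equipped with signs $\eps_w=\pm1$, and let $c\in\C$. Put
\begin{equation*}
\sigma\equiv\sum_{w\in X}\eps_w,\qquad J_w\equiv c+g\sum_{v\in X\setminus\{w\}}\eps_v\,\phi(w/v).
\end{equation*}
Then
\begin{equation}
\label{res}
\sum_{w\in X}\bigl(\eps_wJ_w^2+gD_wJ_w\bigr)=\sigma\Bigl(c^2+\frac{g^2\sigma^2}{12}-g^2\eta+g^2\sum_{v,w\in X}\eps_v\eps_w\,h(v/w)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $J(u)\equiv c+g\sum_w\eps_w\phi(u/w)$. We apply the residue theorem to $J(u)^3\,du/(3gu)$ in the annulus, where the poles are the points of $X$. By \eqref{f2},
\begin{equation*}
J(w\ee^t)=\eps_wg\,t^{-1}+J_w+(D_wJ_w+\eps_wg\eta)\,t+O(t^2),
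\end{equation*}
so the residue at $w$ is $\eps_wJ_w^2+gD_wJ_w+\eps_wg^2\eta$. The residues thus add up to the left-hand side of \eqref{res} plus $\sigma g^2\eta$.

On $|u|=R$, formulas \eqref{f1} and \eqref{f3} give $J(u)=M(u)+g\sigma/2$ and $J(pu)=M(u)-g\sigma/2$, where
\begin{equation*}
M(u)\equiv c+g\sum_{w\in X}\eps_w\sum_{m\neq0}\frac{(w/u)^m}{1-p^m}.
\end{equation*}
The two boundary circles therefore contribute
\begin{equation*}
\oint_{|u|=R}\frac{du}{2\pi\ii u}\,\frac{J(u)^3-J(pu)^3}{3g}=\sigma\oint_{|u|=R}\frac{du}{2\pi\ii u}\Bigl(M(u)^2+\frac{g^2\sigma^2}{12}\Bigr).
\end{equation*}
By \eqref{f4}, the constant term of $M(u)^2$ is $c^2+g^2\sum_{v,w}\eps_v\eps_wh(v/w)$.
\end{proof}

\subsubsection{Total derivative}
From now on $|z_j|=1$, and we set $\rho_L\equiv1$. By \eqref{psi} and \eqref{P}, $\psi$ is the mean value, over the angles $y_{aj}$, of
\begin{equation}
\label{Phi}
\Phi\equiv\prod_{w\in X_L}w^{r_L}\prod_{\substack{v,w\in X_L\\v\neq w}}\theta(v/w)^{g/2}\;
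\prod_{a=1}^{L-1}\frac{\prod_{w\in X_a}w^{r_a-r_{a+1}}\prod_{v,w\in X_a,\,v\neq w}\theta(v/w)^g}{\prod_{v\in X_{a+1}}\prod_{w\in X_a}\theta(v/w)^g}.
\end{equation}
Define
\begin{equation*}
c_a\equiv r_a+\frac g2(n-N_a-N_{a-1}),\qquad S_a(w)\equiv g\sum_{v\in X_a\setminus\{w\}}\phi(w/v),
\end{equation*}
and, for $w\in X_a$ with $a<L$,
\begin{equation}
\label{Y}
Y_w\equiv c_a+c_{a+1}+S_{a+1}(w)-S_{a-1}(w).
\end{equation}

\begin{lemma}
\label{lem:div}
Wherever the variables in each level are distinct,
\begin{equation}
\label{div}
\bigl(H-2kgD_p-E\bigr)\Phi=-\sum_{a=1}^{L-1}\sum_{w\in X_a}D_w(Y_w\Phi).
\end{equation}
\end{lemma}

\begin{proof}
For $a=1,\ldots,L$ we use Lemma~\ref{lem:res} with $X=X_a\cup X_{a-1}$, sign $+$ on $X_a$, sign $-$ on $X_{a-1}$, and $c=c_a$. Then $\sigma=s_a$. By \eqref{radii}, any $R$ slightly larger than $\rho_{a-1}$ (than $\rho_1$ if $a=1$) is allowed. We add these $L$ identities and evaluate the two sides.

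{\em Left-hand sides.} A variable $w\in X_a$ occurs in identities $a$ and $a+1$, where $J_w$ is, respectively,
\begin{equation*}
A_w\equiv c_a+S_a(w)-S_{a-1}(w),\qquad B_w\equiv c_{a+1}+S_{a+1}(w)-S_a(w).
\end{equation*}
For $a=L$ the second occurrence is absent, and we set $B_w\equiv0$ and $Y_w\equiv A_w$. Thus $Y_w=A_w+B_w$ on all levels, and the left-hand sides add up to
\begin{equation}
\label{LHS}
\sum_w\bigl(A_w^2-B_w^2+D_wY_w\bigr)+(g-1)\sum_wD_wY_w,
\end{equation}
with $w$ running over all levels.

By \eqref{f1}, $D_w\log\theta(w/v)=\phi(w/v)+\frac12$ and $D_w\log\theta(v/w)=\phi(w/v)-\frac12$. For $w\in X_a$ this gives
\begin{equation*}
D_w\log\Phi=
\begin{cases}
r_a-r_{a+1}+\frac g2(N_{a+1}-N_{a-1})+(2S_a-S_{a-1}-S_{a+1})(w)&(a<L),\\[2pt]
r_L-\frac g2N_{L-1}+(S_L-S_{L-1})(w)&(a=L),
\end{cases}
\end{equation*}
which is $A_w-B_w$ in both cases. Hence the term in the first sum in \eqref{LHS} is $\Phi^{-1}D_w(Y_w\Phi)$, and for $w\in X_L$ this equals $\Phi^{-1}D_w^2\Phi$. In the second sum, a pair of variables from adjacent levels contributes twice with opposite signs, by \eqref{f2} and because $V$ is even. Only the pairs within $X_L$ remain, and they give $g(g-1)\sum_{j\neq l}V(x_j-x_l)$. So \eqref{LHS} equals
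\begin{equation*}
\Phi^{-1}\Bigl(H\Phi+\sum_{a=1}^{L-1}\sum_{w\in X_a}D_w(Y_w\Phi)\Bigr).
\end{equation*}

{\em Right-hand sides.} Consider first the terms $h(v/w)$ with $v\neq w$. They all carry the factor $kg^2$, since $s_a=k$ unless $a=1$ and $X_1$ is a single point, in which case there are no such terms. An ordered pair within $X_L$ occurs once, an ordered pair within a lower level occurs twice, and a pair in $X_{a+1}\times X_a$ occurs twice (once in each order) with a minus sign. These multiplicities $1,2,-2$ are $2/g$ times the exponents of $\theta$ in \eqref{Phi}. The terms with $v\neq w$ therefore add up to $2kgD_p\log\Phi$.

The terms with $v=w$ give $g^2h(1)\sum_a(N_a-N_{a-1})(N_a+N_{a-1})=g^2n^2h(1)$. Together with the remaining constants, and with $\eta=h(1)+\frac1{12}$, we get
\begin{equation*}
\sum_{a=1}^Ls_a\Bigl(c_a^2+g^2\,\frac{s_a^2-1}{12}\Bigr)+g^2n(n-1)h(1).
\end{equation*}
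This is $E$. Indeed, the $s_a$ numbers $\lambda_j+\frac g2(n+1-2j)$ with $N_{a-1}<j\leq N_a$ form an arithmetic progression with mean $c_a$ and step $-g$, so the sum of their squares is the $a$-th term above.
\end{proof}

\subsubsection{Integration}
Take the mean value of \eqref{div} over the angles $y_{aj}$, with the $z_j$ distinct. By Section~\ref{sec:analytic}, the left-hand side becomes $(kg\frac{\ii}{\pi}\partial/\partial\tau+H-E)\psi$.

On the right-hand side, let $w=\xi_{aj}$, so that $D_w=-\ii\,\partial/\partial y_{aj}$. The function $Y_w$ in \eqref{Y} involves no other variable of level $a$, and so by \eqref{radii} it is smooth on the torus. Thus $Y_w\Phi$ is a smooth periodic function of the angles times the weight
\begin{equation*}
\prod_{b=1}^{L-1}\prod_{l<l'}^{N_b}|1-\xi_{bl}/\xi_{bl'}|^{2g}.
\end{equation*}
It is therefore continuous and periodic. Away from the zeros of the weight it is smooth, and its $y_{aj}$-derivative is bounded by a constant times $1+\sum_{l\neq j}|1-\xi_{aj}/\xi_{al}|^{2\Re(g)-1}$. This bound is integrable on the torus because $\Re(g)>0$. Integrating over $y_{aj}$ first shows that $D_w(Y_w\Phi)$ has mean zero. This proves~(b) and completes the proof of Theorem~\ref{thm}.\qed

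\section{Concluding remarks}
\label{sec:Remarks}
\noindent{\bf 1.} Lemma~\ref{lem:res} also gives a short proof of the kernel function identity of \cite{Lan06} on which \cite{AL} is based. Take $c=0$, and let $K$ be the product of $[(w/v)^{1/2}\theta(v/w)]^{g\eps_v\eps_w}$ over all unordered pairs in $X$. Then $D_w\log K=\eps_wJ_w$. The left-hand side of \eqref{res} becomes $K^{-1}(H_+-H_-)K$, where $H_\pm$ is the eCS operator in the variables of sign $\pm$, and the right-hand side becomes $2\sigma gD_p\log K$ plus a constant. The $\tau$-derivative is thus accounted for by the jump $J(pu)-J(u)=-g\sigma$.

\medskip
\noindent{\bf 2.} The special form of $s$ was used in one place only, namely to give all terms $h(v/w)$ with $v\neq w$ a common factor. This explains why the blocks of $\lambda$ have equal length $k$, and why the first block may have length one instead.

\medskip
\noindent{\bf 3.} The larger range of $g$ comes from the cancellation of the singular sum $S_a(w)$ in $A_w+B_w$. Terms of size $|y_{aj}-y_{al}|^{2\Re(g)-2}$, which are integrable only for $\Re(g)>1/2$, never have to be integrated.

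\appendix
\section{Special functions}
\label{app:theta}
We verify the classical formulas \eqref{f1}--\eqref{f4}. The product \eqref{theta} gives $\theta(pu)=\theta(1/u)=-\theta(u)/u$, and \eqref{f1} follows by logarithmic differentiation.

Applying $D_u^2$ to the logarithm of each factor in \eqref{theta} gives
\begin{equation*}
D_u\phi(u)=-\sum_{m\in\Z}\frac{p^mu}{(1-p^mu)^2}.
\end{equation*}
This is $V(x)$, because $-u/(1-u)^2=1/(4\sin^2\frac12x)$ for $u=\ee^{\ii x}$. By \eqref{V}, $V(x)=x^{-2}+\eta+O(x^2)$. With $t=\ii x$, the odd function $\phi(\ee^t)$ thus has the derivative $-t^{-2}+\eta+O(t^2)$, which proves \eqref{f2}.

Finally, expanding the logarithms gives
\begin{equation*}
\log\theta(u)-\log(1-u)=-\sum_{m=1}^\infty\frac{p^m(u^m+u^{-m})}{m(1-p^m)}\qquad(|p|<|u|<1/|p|).
\end{equation*}
Applying $D_u$ yields \eqref{f3}, and applying $D_p$ yields the series in \eqref{f4}. Its value at $u=1$ follows from $(1-p^m)(1-p^{-m})=4\sin^2(\pi m\tau)$.

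\section{Proof of Proposition~\ref{prop:Jack}}
\label{app:Jack}
By \eqref{shift}, the relation \eqref{orth} holds for all ordered $\mu,\nu\in\Z^m$. It also holds on circles of radius $\rho$, since rescaling multiplies its left-hand side by $\rho^{|\mu|-|\nu|}$. The series \eqref{Cauchy}, grouped by degree, is the Taylor series in $z$ of its left-hand side, and so it converges uniformly on the contours when $|z_j|<\rho$. Insert it in the integral, write $(\xi_1\cdots\xi_m)^{-r}P_\mu=P_{\mu-(r^m)}$, and integrate term by term. By \eqref{orth}, only $\nu=\mu-(r^m)$ can contribute, and this $\nu$ occurs in \eqref{Cauchy} exactly when $\mu_m\geq r$. In that case the result is $m!\,\cN_\nu b_\nu(z_1\cdots z_N)^rP_{(\nu,0^{N-m})}(z)$. Since $\cN_\nu=\cN_\mu$, the claim follows from \eqref{shift}.\qed

\end{document}
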